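# Squared Eigenfunction Potentials and Convergent Spectral Representations in the KP Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aratyn, Nissimov and Pacheva expressed every eigenfunction of the Kadomtsev-Petviashvili (KP) hierarchy as a formal residue of the Baker-Akhiezer (BA) function against a squared eigenfunction potential (SEP). We prove a convergent form of this representation for an arbitrary smooth solution of finitely many KP flows on a convex domain. Every smooth eigenfunction is an absolutely convergent integral of an exact BA function over the spectral plane. No analyticity, growth or boundary condition is imposed. The density is obtained from the SEP by a Fredholm equation whose determinant never vanishes, and every density of the natural class arises in this way. For Segal-Wilson solutions the density is simply a $\bar\partial$-derivative of the SEP. On a non-convex domain the representation exists precisely when the eigenfunction extends to the convex hull.

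## 1. Introduction

This paper concerns the linear problem $\partial\Phi/\partial t_k=B_k(\Phi)$ of the KP hierarchy, and the question whether the BA function generates all of its solutions, the eigenfunctions.

The principal result of Aratyn, Nissimov and Pacheva [1] answers this question at the level of formal series. For the formal BA functions $\hat\psi,\hat\psi^*$ and any multi-time $t'$,
$$
\Phi(t)=-\operatorname{Res}_\lambda\,\hat\psi(t,\lambda)\,S(t',\lambda),\qquad
S(t',\lambda)=-\lambda^{-1}\hat\psi^*(t',\lambda)\,\Phi(t'+[\lambda^{-1}]). \tag{1.1}
$$
Here $S$ is Oevel's SEP [2] of the pair $\Phi,\hat\psi^*$. The formula has since been carried over to the BKP, CKP, discrete KP, modified KP and two-component BKP hierarchies [3–7], again as a residue identity involving all times.

On the analytic side, Helminck and van de Leur [8] computed such potentials in the Segal-Wilson setting [9]. Bogdanov and Konopelchenko [10] obtained eigenfunctions by integrating the Cauchy-Baker-Akhiezer kernel of Grinevich and Orlov [11] against arbitrary weights, within the $\bar\partial$-method of Zakharov and Manakov [12]. These constructions start from a BA function that is holomorphic near its essential singularity.

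For actual functions, (1.1) can fail even with zero potential. Take $t'=0$ and the heat equation $\Phi_{t_2}=\Phi_{xx}$, for which $-S(0,\lambda)=\sum_j\partial_x^j\Phi(0)\lambda^{-j-1}$. For the analytic solution $(1-4t_2)^{-1/2}e^{x^2/(1-4t_2)}$ this is $\sum_j (2j)!\,\lambda^{-2j-1}/j!$, which diverges for every $\lambda$. For Tychonoff's nonzero solution vanishing on $t_2\le0$, the series is zero.

With zero potential the correct statement is the fundamental principle of Ehrenpreis and Palamodov [13], for which Berndtsson and Passare [14] gave integral formulas. It says that on a convex domain every solution is an absolutely convergent integral of exponential solutions. Analogues for periodic coefficients are known under growth restrictions; see [15] and the references there.

We prove such a principle for the general KP hierarchy, with the density still given by the SEP (Proposition 3.1). To our knowledge this is new. It strengthens (1.1) in three ways:

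- The integral converges absolutely with all derivatives, for arbitrary smooth potentials and eigenfunctions.
- Any finite number $n\ge2$ of flows suffices.
- All densities of a given eigenfunction are described.

The density in (1.1) is the asymptotic expansion at $\lambda=\infty$ of the exact SEP used here. The idea of treating the Cauchy-Baker-Akhiezer kernel as an inverse of $\bar\partial$ comes from [11]. Our choice of base points is modelled on Levinson's method of asymptotic integration, and the passage to open domains follows Malgrange's exhaustion argument.

Section 2 sets up the formal identities and the analytic tools. Section 3 states the main result and derives the representation from a given pair of exact BA functions. Section 4 constructs such a pair. Section 5 treats Segal-Wilson solutions and non-convex domains, and Section 6 contains concluding remarks. The Appendix shows that every smooth solution of the KP equation is covered.

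## 2. Background on KP Eigenfunctions and Their Potentials

Throughout, $n\ge2$ and $U\subset\mathbb R^n$ is open and convex, with coordinates $t=(t_1\equiv x,t_2,\dots,t_n)$. Functions are complex-valued. We write $\partial_k=\partial/\partial t_k$, $\partial=\partial_1$, $\xi(t,\lambda)=\sum_{k\le n}t_k\lambda^k$ and $\langle\lambda\rangle=(1+|\lambda|^2)^{1/2}$. Pseudo-differential notation is that of [1].

A *smooth solution of the first $n$ flows* is an operator $W=1+\sum_{j\ge1}w_jD^{-j}$, with $w_j\in C^\infty(U)$, such that
$$
\partial_kW=B_kW-WD^k,\qquad B_k=(WD^kW^{-1})_+,\qquad k\le n. \tag{2.1}
$$
The operators $\partial_k-B_k$ commute. Hence $\nabla=\sum_{k\ge2}dt_k\wedge(\partial_k-B_k)$ satisfies $\nabla^2=0$ on differential forms.

The *eigenfunctions* on an open set $\Omega\subset U$ are the smooth solutions of $\nabla\Phi=0$. They form a space $\mathcal E(\Omega)$. *Adjoint eigenfunctions* satisfy $\partial_k\Psi=-B_k^*(\Psi)$. The formal BA functions
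$$
\hat\psi=W(e^{\xi})=e^{\xi}\hat w,\qquad \hat\psi^*=(W^*)^{-1}(e^{-\xi})=e^{-\xi}\hat w^*
$$
solve these two systems. Here $\hat w^*=\sum_{j\geq0} w_j^*\lambda^{-j}$ and $W^{-1}=\sum_{j\ge0} D^{-j}w_j^*$. The series $\hat\psi^*(-t,\lambda)$ is the formal BA function of a *reflected solution* on $-U$, whose eigenfunctions are the functions $\Psi(-t)$.

Put
$$
\omega(\Phi,\Psi)=\sum_k\omega_k\,dt_k,\qquad \omega_k=\operatorname{Res}\,(D^{-1}\Psi B_k\Phi D^{-1}).
$$
Then $\omega_1=\Phi\Psi$ and $\partial\omega_k=\Psi B_k(\Phi)-\Phi B_k^*(\Psi)$. By [2], $\omega$ is closed when $\Phi$ is an eigenfunction and $\Psi$ is an adjoint eigenfunction. A primitive of $\omega$ is a SEP.

The operators $P_j=(D^jW^{-1})_+$ are monic of order $j$ and satisfy
$$
P_0=1,\qquad P_{j+1}=DP_j+w^*_{j+1},\qquad P_jW=D^j+O(D^{-1}). \tag{2.2}
$$
Since $\omega_k$ has order less than $k$ in $\Phi$, there are differential operators $Y_{ki}$ with $\omega_k=\sum_{i<k}P_i(\Phi)\,Y_{ki}(\Psi)$. Set
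$$
J\Phi=\sum_{j\ge0}P_j(\Phi)\lambda^{-j-1},\qquad \hat y_{ki}=e^{\xi}\,Y_{ki}(\hat\psi^*),
$$
and let $\alpha_{kji}\in C^\infty(U)$ be the coefficient of $\lambda^{-j-1}$ in $\hat y_{ki}$. On sequences $b=(b_j)_{j\ge0}$ of forms define
$$
(\Gamma b)_j=\sum_k dt_k\wedge\Big(\partial_kb_j-b_{j+k}+\sum_{i<k}\alpha_{kji}b_i\Big).
$$
We identify $J\Phi$ with its sequence of coefficients, and let $J$ act on forms coefficientwise.

**Lemma 2.1.** *For every smooth $\Phi$,*
$$
(\partial_k-\lambda^k)J\Phi+\sum_{i<k}P_i(\Phi)\,\hat y_{ki}=J\big((\partial_k-B_k)\Phi\big). \tag{2.3}
$$
*Consequently $\Gamma J=J\nabla$ and $\Gamma^2=0$.*

*Proof.* By (2.2), $(\partial-\lambda)Jf=-\hat w^*f$ for every $f$. Apply $\partial-\lambda$ to the left side of (2.3). The result is
$$
e^{\xi}\big[-\partial_k(\Phi\hat\psi^*)+\hat\psi^*B_k(\Phi)-\Phi B_k^*(\hat\psi^*)\big]=-\hat w^*(\partial_k-B_k)\Phi .
$$
The right side of (2.3) gives the same. Since $\partial-\lambda$ is injective on Laurent series in $\lambda^{-1}$, (2.3) follows.

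Comparing coefficients gives $\Gamma J=J\nabla$, so $\Gamma^2J=0$. The curvature $\Gamma^2$ acts pointwise in $t$, and each of its components involves finitely many $b_j$. At a given point, finitely many values $P_j(\Phi)$ can be prescribed arbitrarily. Hence $\Gamma^2=0$. $\Box$

For an eigenfunction, $-e^{-\xi}J\Phi$ is therefore the formal SEP in (1.1).

We turn to functions of $\lambda\in\mathbb C$. Let $d^2\lambda$ be Lebesgue measure divided by $\pi$, let $\bar\partial=\partial/\partial\bar\lambda$, and let $\mathcal S$ be the Schwartz space on $\mathbb C$. Let $\mathcal A$ consist of the smooth functions having an asymptotic expansion $f\sim\sum_{j\ge0}f_j\lambda^{-j-1}$ at infinity that may be differentiated arbitrarily often in $\lambda$ and $\bar\lambda$. Thus $\mathcal S$ is the subspace where all $f_j$ vanish. We write $\mathcal S(F)$ and $\mathcal A(F)$ for functions with values in a Fréchet space $F$.

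Two classical facts will be used, also for $F$-valued functions.

1. *Borel's lemma.* Every sequence $(f_j)$ is the expansion of some $f\in\mathcal A$, called a Borel sum.
2. *Cauchy's formula.* The map $\bar\partial:\mathcal A\to\mathcal S$ is bijective, with inverse $\beta\mapsto\int\beta(\mu)(\lambda-\mu)^{-1}d^2\mu$. Moreover $f_j=m_j(\bar\partial f)$, where $m_j(\beta)=\int\lambda^j\beta\,d^2\lambda$.

We give $\mathcal A$ the topology induced by this bijection. It follows that the moment map $m=(m_j):\mathcal S\to\mathbb C^{\mathbb N}$ is onto, with kernel $\bar\partial\mathcal S$.

For $c\in\mathbb C^n$ let $d_c=e^{c\cdot t}\,d\,e^{-c\cdot t}$. For a form $\alpha$ on a compact set, let $[\alpha]_r$ be the largest supremum of its derivatives of order exactly $r$. Put $\|\alpha\|_r=\max_{i\le r}[\alpha]_i$ and $\|\alpha\|_{-1}=0$.

**Lemma 2.2.** *Let $K\subset\mathbb R^n$ be a compact convex body. There are operators $h_c$, smooth in $c$ and lowering degree by one, such that $d_ch_c+h_cd_c=1$ on forms of positive degree on any convex set containing $K$. For each derivative $\partial_c^\gamma$ in $(c,\bar c)$ one has, on $K$,*
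$$
[\partial_c^\gamma h_c\alpha]_r\le C_\gamma\,\varepsilon(c)\,[\alpha]_r+C_{\gamma,r}\langle c\rangle^r\|\alpha\|_{r-1}. \tag{2.4}
$$
*The function $\varepsilon$ is bounded and independent of $r$. If $K$ is strictly convex, then $\varepsilon(c)\to0$ as $|\operatorname{Re}c|\to\infty$.*

*Proof.* For $v\in\mathbb R^n$ let $p=p(v)$ maximize $v\cdot p$ on $K$; it is unique for almost every $v$. Let $\kappa$ be a smooth probability density supported in the unit ball. For a $q$-form put
$$
h_c\alpha(t)=\int\kappa(v-\operatorname{Re}c)\int_0^1e^{(1-\sigma)c\cdot(t-p)}\sigma^{q-1}\,\iota_{t-p}\big[\alpha(p+\sigma(t-p))\big]\,d\sigma\,dv .
$$
This is an average of Poincaré homotopies conjugated by $e^{c\cdot t}$, so the identity holds.

For $t\in K$ and $|v-\operatorname{Re}c|\le1$ we have $v\cdot(t-p)\le0$ and $\operatorname{Re}c\cdot(t-p)\le v\cdot(t-p)+\operatorname{diam}K$. Derivatives in $c$ either fall on $\kappa$ or produce bounded factors. If all $r$ derivatives in $t$ fall on $\alpha$, they produce only the factor $\sigma^r\le1$. This proves (2.4) with
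$$
\varepsilon(c)=\sup_{t\in K,\ |v-\operatorname{Re}c|\le1}|t-p(v)|\int_0^1e^{\sigma v\cdot(t-p(v))}d\sigma .
$$
Suppose $K$ is strictly convex and $\delta>0$. By compactness there is $\eta>0$ such that $v\cdot(p(v)-t)\ge\eta|v|$ whenever $|t-p(v)|\ge\delta$. Hence $\limsup\varepsilon(c)\le\delta$. $\Box$

From now on $c=c(\lambda,\mu)=(\lambda^k-\mu^k)_{k\le n}$.

We shall also use *radial partitions of unity* $\chi_0,\chi_1,\dots$ attached to radii $r_1\ge1$, $r_{j+1}\ge r_j+1$. The function $\chi_0$ has compact support, and $\chi_j$ is supported in $r_j\le|z|\le r_{j+1}+1$. At most two of them are nonzero at any point, and their derivatives are bounded uniformly in $j$.

**Lemma 2.3.** *Let $\Omega$ be open and convex. Let $e(t;\lambda,\mu)$ be a $d_c$-closed one-form on $\Omega$, smooth in $(t,\lambda)$ and continuous in $\mu$. Suppose that for some $M$ every derivative of $e$ in $(\lambda,\bar\lambda)$ is $O(\langle\lambda\rangle^{-N}\langle\mu\rangle^M)$ for all $N$, locally uniformly in $t$. Then $e=d_c\nu$, where $\nu$ has the same regularity and satisfies the same bounds with $M+1$ in place of $M$.*

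*Proof.* Exhaust $\Omega$ by compact convex bodies $K_0\subset K_1\subset\cdots$, with homotopies $h^j_c$. Each $h_c^je$ is a primitive of $e$ on all of $\Omega$. The $\lambda$-derivatives of $c$ do not involve $\mu$. So by (2.4) the $\lambda$-derivatives of $h^j_ce$ of order at most $j$ are bounded on $K_j$ by $C_j\langle\lambda\rangle^{-j-1}\langle\mu\rangle^M$.

Take a radial partition in $z=(\lambda,\mu)$ with $r_j\ge C_j$, and put $\nu=\sum_j\chi_j\,h^j_ce$. On the support of $\chi_j$, $j\geq1$, we have $C_j\le\langle\lambda\rangle\langle\mu\rangle$. Thus, for a given compact set, derivative and $N$, all terms with large $j$ obey the required bound uniformly. The finitely many remaining terms have compact support in $z$. $\Box$

Bounds on the $t$-derivatives of $\nu$ follow from $\partial_k\nu=c_k\nu+e_k$.

## 3. Convergent Spectral Representation of KP Eigenfunctions

**Definition 3.1.** A *BA pair* on $U$ consists of functions $\psi=e^{\xi}w$ and $\psi^*=e^{-\xi}w^*$ on $U\times\mathbb C$ with two properties. For each $\lambda$, $\psi$ is an eigenfunction and $\psi^*$ is an adjoint eigenfunction. The functions $w-1$ and $w^*-1$ belong to $\mathcal A(C^\infty(U))$, with expansions $\hat w-1$ and $\hat w^*-1$.

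**Definition 3.2.** A *normalized SEP* of $\Phi\in\mathcal E(\Omega)$ is a function $S(t,\lambda)$ such that $d_tS=\omega(\Phi,\psi^*(\cdot,\lambda))$ and $e^{\xi}S\in\mathcal A(C^\infty(\Omega))$.

The expansion of $s=-e^{\xi}S$ is then necessarily $J\Phi$, because $(\partial-\lambda)s=-w^*\Phi$.

The densities will be taken from
$$
\mathcal F(\Omega)=\{\varphi\in C^\infty(\mathbb C):\ e^{\xi(t,\cdot)}\varphi\in\mathcal S\ \text{ for every }t\in\Omega\}.
$$
Since $\operatorname{Re}\xi$ is linear in $t$, the bounds pass to convex combinations of points of $\Omega$. In particular they are locally uniform in $t$. So for $\varphi\in\mathcal F(\Omega)$ the integral $\int\psi\varphi\,d^2\lambda$ converges absolutely and locally uniformly with all its derivatives, and defines an eigenfunction.

The main result of the paper is the following.

**Proposition 3.1.** *Let $W$ be any smooth solution of the first $n\ge2$ KP flows on an open convex set $U\subset\mathbb R^n$.*

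*(a) A BA pair exists on $U$.*

*(b) For every BA pair there is a kernel $Q(t;\lambda,\mu)$, given by (3.5) below, with the following property. Let $\Omega\subset U$ be open and convex, and let $\Phi\in\mathcal E(\Omega)$. Then $\Phi$ has a normalized SEP. For any such $S$ and any $t'\in\Omega$, the equation*
$$
\varphi(\lambda)+\int Q(t';\lambda,\mu)\,\varphi(\mu)\,d^2\mu=-\bar\partial S(t',\lambda) \tag{3.1}
$$
*has exactly one solution with $e^{\xi(t',\cdot)}\varphi\in\mathcal S$. This solution is independent of $t'$, belongs to $\mathcal F(\Omega)$, and*
$$
\Phi(t)=\int\psi(t,\lambda)\,\varphi(\lambda)\,d^2\lambda,\qquad t\in\Omega. \tag{3.2}
$$

*(c) The map $S\mapsto\varphi$ is a bijection from the normalized SEPs of $\Phi$ onto the densities in $\mathcal F(\Omega)$ that satisfy (3.2).*

In this section we assume that a BA pair is given and prove (b) and (c). Part (a) is proved in Section 4.

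Put
$$
p_j(t,\mu)=e^{-\xi(t,\mu)}P_j(\psi(t,\mu)),\qquad y_{ki}(t,\lambda)=e^{\xi(t,\lambda)}\,Y_{ki}(\psi^*(t,\lambda)).
$$
By (2.2), $p_j-\mu^j\in\mathcal A(C^\infty(U))$ as a function of $\mu$. Each $y_{ki}$ is the sum of a polynomial in $\lambda$ and an element of $\mathcal A(C^\infty(U))$, and its expansion is $\hat y_{ki}$.

**Lemma 3.1.** *There is a function $a(t,\lambda,\mu)$ on $U\times\mathbb C^2$, smooth in $(t,\lambda)$ and continuous in $\mu$, with the following properties.*

*(i) It satisfies*
$$
\partial_ka=(\lambda^k-\mu^k)\Big(a+\frac1{\lambda-\mu}\Big)-\sum_{i<k}p_i(t,\mu)\,y_{ki}(t,\lambda). \tag{3.3}
$$

*(ii) As a function of $\lambda$ it lies in $\mathcal A$, with coefficients $p_j-\mu^j$. Locally uniformly in $t$, every $\mathcal A$-seminorm of $a$ is $O(\langle\mu\rangle^{n+1})$, and every seminorm of $\partial_ka$ is $O(\langle\mu\rangle^{2n+1})$. Higher $t$-derivatives grow polynomially in $\mu$.*

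*(iii) For every $t\in U$ the following operator is a bijection $\mathcal S\to\mathcal A$:*
$$
C(t)f(\lambda)=\int\Big(\frac1{\lambda-\mu}+a(t,\lambda,\mu)\Big)f(\mu)\,d^2\mu . \tag{3.4}
$$

Equation (3.3) says that $-e^{\xi(t,\mu)-\xi(t,\lambda)}\big((\lambda-\mu)^{-1}+a\big)$ is a SEP of $\psi(\cdot,\mu)$ and $\psi^*(\cdot,\lambda)$. The kernel in (3.1) is
$$
Q(t;\lambda,\mu)=e^{\xi(t,\mu)-\xi(t,\lambda)}\,\bar\partial_\lambda a(t,\lambda,\mu). \tag{3.5}
$$

*Proof.* **Step 1: properties (i) and (ii).** Let $F$ be the Fréchet space of bounded continuous maps $\mu\mapsto C^\infty(U)$. Take a Borel sum $\tilde a\in\mathcal A(F)$ of the sequence $p_j-\mu^j$. Let $e_k$ be the left side minus the right side of (3.3), evaluated on $\tilde a$.

The form $e=\sum e_kdt_k$ is $d_c$-closed, because $\omega$ is closed. Each $\langle\mu\rangle^{-n}e_k$ belongs to $F[\lambda]+\mathcal A(F)$. For fixed $\mu$, the expansion of $\tilde a+(\lambda-\mu)^{-1}$ is $e^{-\xi(t,\mu)}J\psi(t,\mu)$. So the expansion of $e_k$ vanishes by (2.3), and $\langle\mu\rangle^{-n}e_k\in\mathcal S(F)$.

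Lemma 2.3 gives a primitive $\nu$, and $a=\tilde a-\nu$ satisfies (i) and (ii). It follows from (ii) that
$$
C(t)f\sim\sum_j\lambda^{-j-1}\int p_j(t,\mu)f(\mu)\,d^2\mu . \tag{3.6}
$$

**Step 2: invertibility at one point.** We have $\bar\partial C(t)=1+T(t)$, where $T(t)$ has kernel $q=\bar\partial_\lambda a$. Let $X$ be the Banach space of continuous functions that are $O(\langle\mu\rangle^{-2n-4})$. By (ii), $T(t)$ maps $X$ continuously into $\mathcal S$, and it is $C^1$ in $t$. Hence $T(t)$ is compact on $X$ and on $\mathcal S$. Thus $C(t)$ is Fredholm of index zero, and it is bijective exactly when $1+T(t)$ is invertible on $X$.

Fix $t_0\in U$ and let $Y$ be the range of $C(t_0)$. We claim that $Y+C_c^\infty=\mathcal A$. A continuous functional that annihilates $C_c^\infty$ annihilates $\mathcal S$. It therefore factors through $\mathcal A/\mathcal S\cong\mathbb C^{\mathbb N}$, and is a finite sum $\sum\ell_jf_j$. If it also annihilates $Y$, then $\sum\ell_jp_j(t_0,\mu)\equiv0$ by (3.6). Since $p_j=\mu^j+O(\mu^{-1})$, all $\ell_j$ vanish. So $Y+C_c^\infty$ is dense. It is also closed, since $Y$ is closed of finite codimension. This proves the claim.

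Choose $u_1,\dots,u_d\in C_c^\infty$ forming a basis of a complement of $Y$. Choose $v_1,\dots,v_d\in C_c^\infty$ such that the functionals $\int v_if\,d^2\mu$ separate the $d$-dimensional kernel of $C(t_0)$. Add to $a$ the term
$$
e^{c(\lambda,\mu)\cdot(t-t_0)}\sum_iu_i(\lambda)v_i(\mu).
$$
This preserves (i) and (ii). It makes $C(t_0)$ injective, and hence bijective.

**Step 3: invertibility everywhere.** After conjugation by $\langle\mu\rangle^{2n+4}$, $T(t)$ has a bounded continuous kernel with respect to the finite measure $\langle\mu\rangle^{-3}d^2\mu$. The same holds for its first $t$-derivatives. By classical Fredholm theory, the determinant
$$
\Delta(t)=1+\sum_{l\ge1}\frac1{l!}\int\det\big[q(t,\lambda_i,\lambda_j)\big]_{i,j\le l}\,d^2\lambda_1\cdots d^2\lambda_l
$$
is $C^1$, and it is nonzero exactly when $1+T(t)$ is invertible.

By (3.3),
$$
\partial_kq=(\lambda^k-\mu^k)\,q-\sum_{i<k}\bar\partial y_{ki}(t,\lambda)\,p_i(t,\mu).
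$$
The first term contributes nothing to $\partial_k\Delta$. Indeed, it multiplies the term of a permutation $\pi$ by $\sum_i(\lambda_i^k-\lambda^k_{\pi(i)})=0$. The second term has finite rank. Where $\Delta\ne0$, Jacobi's formula therefore gives
$$
\partial_k\Delta=-\Delta\sum_{i<k}\int p_i\,f_{ki}\,d^2\mu,\qquad f_{ki}=(1+T)^{-1}\bar\partial y_{ki}.
$$
The functions $Cf_{ki}$ and $y_{ki}$ have the same $\bar\partial$-derivative, so they differ by a polynomial. Comparing coefficients of $\lambda^{-i-1}$ by means of (3.6) gives $\int p_if_{ki}\,d^2\mu=\alpha_{kii}$. Thus
$$
\partial_k\Delta=-\Delta\sum_{i<k}\alpha_{kii}\qquad\text{wherever }\Delta\neq0. \tag{3.7}
$$
The coefficients $\alpha_{kii}$ are smooth on all of $U$, and $\Delta(t_0)\ne0$. So $\Delta$ cannot reach zero along a segment starting at $t_0$. This proves (iii). $\Box$

**Remark.** For $k=1$, (3.7) reads $\partial\ln\Delta=-w_1^*=w_1$. Hence $1/\Delta$ satisfies the relation $w_1=-\partial\ln\tau$ of a $\tau$-function.

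*Proof of Proposition 3.1 (b), (c).* We first construct a normalized SEP. Let $\tilde s\in\mathcal A(C^\infty(\Omega))$ be a Borel sum of $J\Phi$, and take $c=c(\lambda,0)$. The form $d_c\tilde s+e^{\xi}\omega(\Phi,\psi^*)$ is $d_c$-closed, and it is Schwartz in $\lambda$ by (2.3). By Lemma 2.3 it equals $d_c\nu$ with $\nu\in\mathcal S(C^\infty(\Omega))$. Then $S=-e^{-\xi}(\tilde s-\nu)$ is a normalized SEP.

Now let $S$ be any normalized SEP, and put $s=-e^{\xi}S$. Its defining equation reads
$$
(\partial_k-\lambda^k)s=-\sum_{i<k}P_i(\Phi)\,y_{ki}. \tag{3.8}
$$
On the other hand, for any $C^1$ family $f(t)\in\mathcal S$, equation (3.3) gives
$$
(\partial_k-\lambda^k)\,Cf=C(\partial_k-\mu^k)f-\sum_{i<k}y_{ki}\int p_if\,d^2\mu . \tag{3.9}
$$

Take $f(t)=C(t)^{-1}s(t)=(1+T(t))^{-1}\bar\partial s(t)$. This family is $C^1$ in $X$. It is also $C^1$ in $\mathcal S$, since $f=\bar\partial s-Tf$. Because $s\sim J\Phi$, formula (3.6) yields
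$$
P_j(\Phi)=\int p_j\,f\,d^2\mu\qquad(j\ge0). \tag{3.10}
$$
The sums in (3.8) and (3.9) therefore coincide, and $C(\partial_k-\mu^k)f=0$. Since $C$ is injective, $(\partial_k-\mu^k)f=0$. Thus $f=e^{\xi(t,\mu)}\varphi(\mu)$ with $\varphi$ independent of $t$.

As $f(t)\in\mathcal S$ for every $t\in\Omega$, we have $\varphi\in\mathcal F(\Omega)$. The equation $(1+T(t'))f(t')=\bar\partial s(t')$ is (3.1), and the case $j=0$ of (3.10) is (3.2). This proves (b).

Conversely, suppose that $\varphi\in\mathcal F(\Omega)$ satisfies (3.2). Then $f=e^{\xi}\varphi$ satisfies (3.10). By (3.9) and Lemma 3.1 (ii), $s=Cf$ satisfies (3.8) and lies in $\mathcal A(C^\infty(\Omega))$. So $-e^{-\xi}Cf$ is a normalized SEP of $\Phi$. The two constructions are inverse to each other, which proves (c). $\Box$

The normalized SEPs of $\Phi=0$ are exactly the $t$-independent functions in $\mathcal F(\Omega)$. This gives a complete description of the non-uniqueness of densities.

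**Corollary 3.1.** *For every open convex $\Omega\subset U$ the sequence*
$$
0\longrightarrow\mathcal F(\Omega)\xrightarrow{\ e^{-\xi}C^{-1}e^{\xi}\ }\mathcal F(\Omega)\xrightarrow{\ \int\psi\,(\cdot)\,d^2\lambda\ }\mathcal E(\Omega)\longrightarrow0
$$
*is exact, and the first map does not depend on $t\in\Omega$.*

## 4. Existence of Exact Baker-Akhiezer Functions

A Borel sum of $\hat\psi$ solves the linear problem up to an error that decays rapidly in the spectral parameter. We remove this error first on a compact set and then on all of $U$.

**Lemma 4.1.** *Let $K\subset U$ be a strictly convex compact body. Then a BA pair exists on the interior of $K$.*

*Proof.* It suffices to construct $\psi$, since the reflected solution then provides $\psi^*$. We call the spectral parameter of $\psi$ by the name $\mu$, and abbreviate $\xi_\mu=\xi(t,\mu)$. The variable $\lambda$ is auxiliary. All forms are smooth on $K$.

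**Step 1: lifting the connection $\Gamma$.** Choose $A_{ki}\in\mathcal S(C^\infty(K))$ with $m_j(A_{ki})=\alpha_{kji}$ for all $j$. On forms $\beta$ with values in $\mathcal S$ define
$$
A\beta=\sum_k\sum_{i<k}A_{ki}\,dt_k\wedge m_i(\beta),\qquad \mathcal D=d_c+A,\qquad c=c(\lambda,\mu).
$$
Then $m\mathcal D=\Gamma_\mu m$, where $\Gamma_\mu=e^{-\xi_\mu}\Gamma e^{\xi_\mu}$.

The curvature $\mathcal D^2=d_cA+Ad_c+A^2$ is independent of $\mu$. It has the form $\sum_{i<2n}F_i\wedge m_i$ with $\mathcal S$-valued two-forms $F_i$. By Lemma 2.1, $m\mathcal D^2=0$, so all moments of each $F_i$ vanish. Therefore $F_i=\bar\partial G_i$ with $\mathcal S$-valued $G_i$.

Put $G=\sum_{i<2n}G_i\wedge m_i$. Since $m\bar\partial=0$ on $\mathcal S$, and $\bar\partial$ commutes with $d_c$,
$$
\mathcal D^2=\bar\partial G,\qquad \mathcal D\bar\partial=\bar\partial d_c . \tag{4.1}
$$

**Step 2: a contraction.** Let $h=h_{c(\lambda,\mu)}$ be the homotopy of Lemma 2.2, and put
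$$
\mathcal K=hA-h\,\bar\partial\,hG .
$$
This operator preserves the degree of forms. It factors as $\mathcal K=\mathcal K'm'$, where $m'=(m_0,\dots,m_{2n-1})$. Consider $M_\mu=m'\mathcal K'$, acting on $\mathbb C^{2n}$-valued forms on $K$.

The functions $A_{ki}$ and $G_i$ are Schwartz in $\lambda$. So (2.4) and the Leibniz rule give
$$
[M_\mu b]_r\le\delta(\mu)[b]_r+C_r\langle\mu\rangle^{N_r}\|b\|_{r-1},\qquad
\delta(\mu)=C'\int\varepsilon(c(\lambda,\mu))\,\langle\lambda\rangle^{-3}d^2\lambda, \tag{4.2}
$$
with $C'$ independent of $r$. We have
$$
|\operatorname{Re}\mu|+|\operatorname{Re}\mu^2|\ge|\mu|/2\qquad(|\mu|\ge1). \tag{4.3}
$$
Hence $|\operatorname{Re}c(\lambda,\mu)|\to\infty$ as $\mu\to\infty$, for each fixed $\lambda$. By dominated convergence, $\delta(\mu)\le\frac12$ for $|\mu|\ge\mu_0$ with some $\mu_0$.

Give $C^r(K)$ the norm $\sum_{i\le r}\rho^i[b]_i$, where $\rho$ is a small multiple of a large negative power of $\langle\mu\rangle$. By (4.2), $M_\mu$ has norm at most $\frac34$ in this norm. Thus for $|\mu|\geq\mu_0$ the operator $1+M_\mu$ is invertible on every $C^r(K)$, and its inverse is polynomially bounded in $\mu$. By (2.4) the $\mu$-derivatives of $M_\mu$ are polynomially bounded on $C^r(K)$. The same is therefore true of the $\mu$-derivatives of the inverse.

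In particular, $1+\mathcal K$ is invertible on $\mathcal S$-valued forms, with
$$
(1+\mathcal K)^{-1}=1-\mathcal K'(1+M_\mu)^{-1}m'. \tag{4.4}
$$

**Step 3: the error term.** Let $\tilde w-1$ be a Borel sum of $\hat w-1$, cut off so that $\tilde w=0$ for $|\mu|\le\mu_0+1$. The one-form
$$
f=e^{-\xi_\mu}\nabla(e^{\xi_\mu}\tilde w)
$$
is Schwartz in $\mu$, because $\nabla\hat\psi=0$. It vanishes for $|\mu|\le\mu_0+1$ and has no $dx$ component.

Apply Borel's lemma in the Fréchet space of one-forms that are Schwartz in $\mu$ and vanish on this disc. It gives a one-form $g$, Schwartz in $(\lambda,\mu)$ and zero for $|\mu|\le\mu_0+1$, with
$$
m(g)=e^{-\xi_\mu}J(e^{\xi_\mu}f).
$$
Since $\Gamma J=J\nabla$ and $\nabla^2=0$, we have $m(\mathcal Dg)=0$. Hence $\mathcal Dg=\bar\partial g'$ for a two-form $g'$ of the same class as $g$.

**Step 4: removing the error.** For $|\mu|>\mu_0$ define
$$
\beta=(1+\mathcal K)^{-1}(hg-h\bar\partial hg'),\qquad \nu=h(G\beta-g'),
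$$
and put $\beta=\nu=0$ for the remaining $\mu$. Then $\beta=h(g-A\beta+\bar\partial\nu)$. By Step 2, $b_0=m_0(\beta)$ is Schwartz in $\mu$ with values in $C^\infty(K)$.

We claim that the forms
$$
\eta=\mathcal D\beta-\bar\partial\nu-g,\qquad \zeta=d_c\nu-G\beta+g'
$$
vanish. Each has the shape $d_ch\gamma-\gamma$, so the homotopy identity gives $\eta=hd_c\eta$ and $\zeta=hd_c\zeta$. By (4.1), $\mathcal D\eta=-\bar\partial\zeta$. Applying $\mathcal D$ again gives $\bar\partial G\eta=-\bar\partial d_c\zeta$. Since $\bar\partial$ is injective on $\mathcal S$, we obtain
$$
d_c\eta=-A\eta-\bar\partial\zeta,\qquad d_c\zeta=-G\eta .
$$
Consequently $\zeta=-hG\eta$ and $\eta=-\mathcal K\eta$. By (4.4), $\eta=0$, and then $\zeta=0$.

Taking moments in $\eta=0$, with $b=m(\beta)$, gives $\Gamma(e^{\xi_\mu}b)=J(e^{\xi_\mu}f)$. The $dx$ component of this equation is the recursion (2.2), so $e^{\xi_\mu}b=J(e^{\xi_\mu}b_0)$. The equation then becomes
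$$
\nabla(e^{\xi_\mu}b_0)=e^{\xi_\mu}f .
$$
Thus $\psi=e^{\xi_\mu}(\tilde w-b_0)$ is an exact eigenfunction with the required expansion. $\Box$

*Proof of Proposition 3.1 (a).* Exhaust $U$ by strictly convex compact bodies $K_j$ with interiors $U_j$, where $K_j\subset U_{j+1}$. One may take sublevel sets of $|t|^2-\ln\operatorname{dist}(t,\partial U)$, omitting the logarithm if $U=\mathbb R^n$. By Lemma 4.1 there is a BA pair on each $U_j$, so part (b) is available there.

We first show that $\mathcal E(U)$ is dense in $\mathcal E(U_j)$. Represent $\Phi\in\mathcal E(U_j)$ by (3.2), using a BA pair on $U_{j+1}$. Truncating the density approximates $\Phi$ in $C^\infty(U_j)$ by elements of $\mathcal E(U_{j+1})$. Repeat this on $U_{j+1},U_{j+2},\dots$, with summable errors in $C^r$ norms of increasing order on increasing compact sets. The approximants converge in $C^\infty(U)$ to an eigenfunction arbitrarily close to $\Phi$.

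Now fix a Borel sum $\tilde w$ of $\hat w$ on $U$, and let $\psi^j=e^{\xi}w^j$ be a BA function on $U_{j+1}$. The difference $w^j-\tilde w$ is Schwartz in $\mu$. Choose radii $r_j$ so large that all its $(t,\mu)$-derivatives of order at most $j$ are bounded by $\langle\mu\rangle^{-j}$ for $t\in K_j$ and $|\mu|\ge r_j$.

On the compact set $K_j\times\{r_j\le|\mu|\le r_{j+1}+1\}$, we can approximate $\psi^j$ in $C^j$ by a finite sum
$$
\check\psi^j=\sum_i\kappa_i(\mu)\,\Phi_i(t),\qquad \kappa_i\in C^\infty(\mathbb C),\quad \Phi_i\in\mathcal E(U).
$$
To do so, mollify in $\mu$, pass to a Riemann sum, and use the density just proved. Take the approximation so close that $e^{-\xi}\check\psi^j-\tilde w$ satisfies the above bounds on this set with an extra factor $2$.

With the radial partition attached to the radii $r_j$, put $\psi=\sum_{j\ge1}\chi_j(\mu)\check\psi^j$. For each $\mu$ this is an eigenfunction on $U$, and $e^{-\xi}\psi-\tilde w\in\mathcal S(C^\infty(U))$. The reflected solution gives $\psi^*$. $\Box$

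## 5. Segal-Wilson Solutions. Non-Convex Domains

Suppose that $\hat w$ and $\hat w^*$ converge in $C^\infty(U)$ for $|\lambda|>\rho$, and that Hirota's identity holds:
$$
\oint_{|\lambda|=r}\hat\psi(t,\lambda)\,\hat\psi^*(t',\lambda)\,d\lambda=0\qquad(r>\rho,\ \ t,t'\in U). \tag{5.1}
$$
This is the case for every Segal-Wilson solution whose $\tau$-function has no zeros on $U$ [8, 9].

Let $\chi$ and $\chi'$ be smooth functions that vanish near $|\lambda|\le\rho$ and equal $1$ for large $\lambda$, with $\chi'=1$ on the support of $\chi$. Then $(\chi'\hat\psi,\chi'\hat\psi^*)$ is a BA pair. In this case no integral equation has to be solved.

**Proposition 5.1.** *Under these assumptions let $\Omega\subset U$ be open and convex. Let $S$ be a normalized SEP of $\Phi\in\mathcal E(\Omega)$. Then for all $t,t'\in\Omega$,*
$$
\Phi(t)=-\int\hat\psi(t,\lambda)\,\bar\partial\big(\chi(\lambda)\,S(t',\lambda)\big)\,d^2\lambda, \tag{5.2}
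$$
*and the density belongs to $\mathcal F(\Omega)$.*

*Proof.* On the support of $\chi$, the difference $S(t',\lambda)-S(t,\lambda)$ equals $g(\lambda)=\int_t^{t'}\omega(\Phi,\hat\psi^*)$, which is holomorphic for $|\lambda|>\rho$. So for large $\lambda$ the density does not depend on $t'$. It lies in $\mathcal F(\Omega)$ because $e^{\xi}\bar\partial S$ is Schwartz at every point of $\Omega$.

For $t'=t$, the right side of (5.2) is $\int\bar\partial(\chi\hat ws)\,d^2\lambda$, where $s=-e^{\xi}S$. By Cauchy's formula this is the coefficient of $\lambda^{-1}$ in $\hat w\,J\Phi$, namely $\Phi(t)$.

Replacing $t'=t$ by a general $t'$ changes the right side by
$$
-\int\hat\psi\,g\,\bar\partial\chi\,d^2\lambda=-\frac1{2\pi i}\oint_{|\lambda|=r}\hat\psi(t,\lambda)\,g(\lambda)\,d\lambda .
$$
This vanishes by (5.1) and its derivatives in the second argument. $\Box$

If $S$ is holomorphic for large $\lambda$, Stokes' theorem turns (5.2) into the contour form of (1.1). In general $S$ has a non-holomorphic part that its asymptotic series does not detect. This part accounts for the two examples of the Introduction.

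We return to an arbitrary smooth solution and show that the role of convexity is exact.

**Proposition 5.2.** *Let $\Omega\subset U$ be any open set and let $\Phi\in\mathcal E(\Omega)$. The following are equivalent.*

1. *$\Phi$ extends to an eigenfunction on the convex hull of $\Omega$.*
2. *$\Phi$ has a representation (3.2) with $\varphi\in\mathcal F(\Omega)$.*
3. *$\Phi=\int\psi\,d\sigma$ for a complex Radon measure $\sigma$, with the integral absolutely convergent at each point of $\Omega$.*

*Proof.* Proposition 3.1 gives $1\Rightarrow2$, and $2\Rightarrow3$ is clear.

Assume 3. Since $|\psi|\ge\frac12|e^{\xi}|$ for large $\lambda$, the integral $\int e^{\operatorname{Re}\xi(t,\lambda)}d|\sigma|$ is finite on $\Omega$. By convexity of the exponential it is finite and locally bounded on the convex hull.

Shift $t_1$ and $t_2$ by $\pm\delta$ and use (4.3). This shows that the integral remains finite with an extra factor $e^{\delta|\lambda|/2}$. So $\int\psi\,d\sigma$ may be differentiated under the integral sign on the convex hull, and it is the required extension. $\Box$

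**Remark.** The reflected solution gives $\Psi=\int\psi^*\varphi^*\,d^2\lambda$ for every adjoint eigenfunction on a convex domain. Then $\int\varphi^*(\lambda)S(t,\lambda)\,d^2\lambda$ converges absolutely and is a SEP of $\Phi$ and $\Psi$. Substituting $S=-e^{-\xi}C(e^{\xi}\varphi)$ gives a convergent form of the double spectral representation of the SEP in [1].

**Remark.** Suppose that $W$ and $\Phi$ also depend on $t_{n+1},t_{n+2},\dots$ as formal power series and satisfy all the flows. Extend $\psi$ to these times by its linear equations. Each Taylor coefficient of an eigenfunction is a fixed differential operator in $x$ applied to its constant term. Since (3.2) may be differentiated, it holds for the entire hierarchy with the same density.

## 6. Discussion and Outlook

The spectral representation of [1] has a convergent version for every smooth solution of finitely many real KP flows on a convex domain. Its two characteristic features survive: the density comes from the SEP, and it can be computed at any multi-time.

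Outside the Segal-Wilson class the BA function is in general only asymptotically holomorphic, and it is not unique. For this reason parts (b) and (c) of Proposition 3.1 were proved for every BA pair.

The construction of a BA pair uses real $t_2$ through (4.3). That inequality has no counterpart for the imaginary $t_2$ of KP-I, and we do not treat this case. It would also be of interest to obtain convergent versions of the representations in [3–7]. For the BKP and CKP reductions, the BA pair would have to be chosen compatibly with the involution $\lambda\mapsto-\lambda$.

## Appendix: Dressing Operators for Smooth Solutions of the KP Equation

We check that (2.1) imposes no additional restriction when $n=2$ or $n=3$.

The operator $\partial$ is onto on $C^\infty(U)$: one integrates from a smooth section over the projection of $U$ along $x$. For any smooth $u$, the recursion
$$
2\,\partial w_{j+1}=\partial_2w_j-\partial^2w_j-2uw_j,\qquad w_0=1,
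$$
therefore produces an operator $W$ satisfying the $t_2$ equation in (2.1), with $B_2=D^2+2u$. So for $n=2$, Proposition 3.1 applies to the heat equation with an arbitrary smooth potential.

For $n=3$, let $B_3=D^3+3uD+v$ satisfy the KP equation in the form $[\partial_2-B_2,\partial_3-B_3]=0$. With $W$ as above, write $W^{-1}(\partial_3-B_3)W=\partial_3-V$. Then $V-D^3$ has order at most zero, and $\partial_2V=[D^2,V]$.

Let $qD^{1-j}$, with $j\ge1$, be the leading term of $V-D^3$. The last equation gives $\partial q=0$. Choose $g_j(t_2,t_3)$ with $\partial_2g_j=-\frac23q$, and solve
$$
2\,\partial g_{i+1}=\partial_2g_i-\partial^2g_i\qquad(i\ge j).
$$
Then $H=1+\sum_{i\ge j}g_iD^{-i}$ commutes with $\partial_2-D^2$.

Replacing $W$ by $WH$ preserves the $t_2$ equation. It changes the coefficient $q$ by $3\,\partial g_{j+1}=-q$, and leaves the higher-order terms of $V$ unchanged. Repeat this for $j=1,2,\dots$. Each coefficient of $W$ is modified only finitely often, and in the limit $V=D^3$. This is (2.1).

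## References

1. H. Aratyn, E. Nissimov and S. Pacheva, *Method of squared eigenfunction potentials in integrable hierarchies of KP type*, solv-int/9701017.
2. W. Oevel, *Physica* **A195** (1993) 533.
3. J. Cheng, J. He and S. Hu, *The "ghost" symmetry of the BKP hierarchy*, arXiv:1003.5987.
4. J. Cheng and J. He, *The "ghost" symmetry in the CKP hierarchy*, arXiv:1402.6856.
5. C. Li et al., *Ghost symmetry of the discrete KP hierarchy*, arXiv:1201.4419.
6. Y. Yang and J. Cheng, *Bilinear equations in Darboux transformations by Boson-Fermion correspondence*, arXiv:2101.02520.
7. M. Chen, J. Cheng and J. Wang, *Transformations of the 2-component BKP tau functions*, arXiv:2511.15384.
8. G. F. Helminck and J. W. van de Leur, *Geometric Bäcklund-Darboux transformations for the KP hierarchy*, solv-int/9806009.
9. G. Segal and G. Wilson, *Publ. Math. IHES* **61** (1985) 5.
10. L. V. Bogdanov and B. G. Konopelchenko, *Analytic-bilinear approach to integrable hierarchies. I*, solv-int/9609009.
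11. P. G. Grinevich and A. Yu. Orlov, *Flag spaces in KP theory and Virasoro action on det $D_j$ and Segal-Wilson $\tau$-function*, math-ph/9804019.
12. V. E. Zakharov and S. V. Manakov, *Funct. Anal. Appl.* **19** (1985) 89.
13. L. Ehrenpreis, *Fourier Analysis in Several Complex Variables*, Wiley, 1970; V. P. Palamodov, *Linear Differential Operators with Constant Coefficients*, Springer, 1970.
14. B. Berndtsson and M. Passare, *J. Funct. Anal.* **84** (1989) 358.
15. P. Kuchment, *Integral representations of solutions of periodic elliptic equations*, math/0604139; P. Kuchment and Y. Pinchover, math/0007051.
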